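# Design of strange nonchaotic attractors with a binary counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Switching a parameter between a stable and a chaotic value can produce motion that is stable and looks aperiodic. Existing designs use a periodic shift register or a source that is itself random or chaotic. We give an explicit switching sequence, read from a binary counter, that has neither drawback. We prove that trajectories synchronize exponentially, that drive and response together have zero Kolmogorov–Sinai entropy and purely singular continuous spectrum, and that the attractor has positive Hausdorff dimension. The hypothesis on the system is an open condition. Up to grouping of time steps, it is also necessary for any ergodic binary drive to give stable motion with a nonatomic distribution. We verify it for the Hénon and Lorenz systems. A second drive, of polynomial complexity, gives positive dimension for an open dense set of contracting and expanding pairs of circle maps.

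**A strange nonchaotic attractor has fractal geometry although nearby trajectories on it merge. The usual way to obtain one is to force a system with incommensurate frequencies. Here we show that such frequencies, noise and a chaotic source can all be dispensed with. A counter holds the system in a stable state for most of the time and releases it in bursts, with long bursts occurring rarely. The motion then has no periodic or quasiperiodic component, and the attractor has structure at every scale. The method applies wherever random switching does.**

## I. Introduction

Strange nonchaotic attractors (SNAs) were discovered in quasiperiodically forced systems [1], and most of their rigorous theory belongs to that setting [2,3]. Whether they can arise robustly without quasiperiodicity is an old question [4]. Noise-induced examples have been reported [5], and so has an autonomous example, in which incommensurate frequencies are generated internally [6]. Related nonuniform behaviour occurs for specially constructed matrix cocycles over other drives [7].

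Nandi, Bhowmick, Dana and Ramaswamy [8] proposed switching between a stable fixed point and a chaotic state according to a binary sequence. They supported the proposal with simulations and a circuit experiment. Their bits come from a feedback shift register or from a Chua oscillator. A shift register is periodic, so aperiodicity and fractality hold only over a finite range of scales. Lengthening the register does not give a nonchaotic limit, since its statistics tend to those of coin tossing. With the Chua drive the complete system is chaotic from the outset.

Rigorous work on switching concerns mainly random sequences. Contraction on average gives an attracting invariant graph [9], which can be discontinuous [10]. Deterministic sequences that contain every finite word are known to trace out the attractor of an iterated function system under stability assumptions [11,12]. Those results concern the set traced out, and do not provide a response with zero entropy and continuous spectrum.

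We keep the switching scheme of [8] and replace the drive. One explicit sequence then gives exponential stability, zero entropy, continuous spectrum and positive dimension together, for an open class of systems that cannot essentially be enlarged. We know of no earlier design with these properties.

Several ingredients are classical. The clock of the drive is a version of Chacon's weakly mixing transformation [13], and we analyse it by the method of weak limits of powers [14]. Singular continuous spectra caused by unbounded return times were found in flows in [15]. The invariant graph is obtained by the usual pullback construction [9].

Section II describes the drive, states the main results and applies them to the two systems of [8]. Section III gives the drive of polynomial complexity. Stability, entropy and spectrum are established in Sec. IV. Section V considers implementation, and Sec. VI contains a discussion.

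## II. Dichotomous modulation by a counter

Let $f_0,f_1$ be $C^1$ maps of $\mathbb R^d$, or of the circle, that send a compact set $K$ into itself. A bit sequence $s_t$ drives the system through

$$x_{t+1}=f_{s_t}(x_t).\tag{1}$$

For a word $w=w_1\dots w_k$ write $f_w=f_{w_k}\circ\dots\circ f_{w_1}$.

Suppose that $f_0$ has a linearly stable fixed point $q\in K$. Choose a norm and a closed neighbourhood $D$ of $q$ in $K$ such that $f_0(D)\subset D$, and such that the Lipschitz constant and derivative of $f_0$ on $D$ are bounded by some $\kappa\in(0,1)$. Let $M\ge1$ bound the same quantities for both maps on $K$.

Call $w$ *admissible* if $f_w(D)\subset D$. A *library* $\mathcal L$ is any set of admissible words. If $D=K$, every word is admissible.

A counter runs through $n=1,2,3,\dots$. Write its value in binary as

$$n=2^{k}(1+2c_1+4c_2+\cdots),\qquad c_i\in\{0,1\},$$

so that $k=k(n)$ is the number of trailing zeros. Fix $L\ge1$. The drive is the concatenation $s=B(1)B(2)B(3)\cdots$ of the blocks

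$$B(n)=\begin{cases}0^L\,c_1\dots c_k&\text{if }c_1\dots c_k\in\mathcal L,\\ 0^{L+k}&\text{otherwise.}\end{cases}\tag{2}$$

For example, with $L=3$ and all words allowed, $B(5)=000$, $B(6)=0001$ and $B(12)=00010$.

Put $p=1/(L+1)$, or $p=1/(2L+2)$ when $D=K$, and set

$$\Lambda=(1-p)\ln\kappa+p\ln M.\tag{3}$$

We always take $L$ large enough that $\Lambda<0$.

**Theorem 1.** *For every library and every $x_0\in D$ the following hold.*

*(a) The largest Lyapunov exponent of the response is at most $\Lambda$. Any two trajectories starting in $D$ are within $e^{\Lambda t+o(t)}$ of each other at time $t$.*

*(b) Time averages of continuous functions of $(s_t,x_t),\dots,(s_{t+j},x_{t+j})$ converge for every $j$. They define an ergodic stationary process, independent of $x_0$, with zero Kolmogorov–Sinai entropy. Each such observable, with its mean removed, has purely singular continuous spectrum.*

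*(c) The set $A$ of limit points of $x_t$ is the support of the limiting distribution $\mu$ of $x_t$. The pointwise dimension of $\mu$ is zero almost everywhere.*

The proof is given in Sec. IV. We call $A$ the attractor. Its geometry is governed by one further condition:

**(H)** *The map $f_0$ has a linearly stable fixed point $q\in K$, and some word carries $q$ to a point of its basin other than $q$.*

This condition survives small $C^1$ perturbations that preserve the trapping region. Let $R$ be the set of points $f_w(q)$ from which some further word leads into the basin of $q$.

**Theorem 2.** *Let $f_0,f_1$ be diffeomorphisms of $\mathbb R^d$ satisfying (H), and let $\mathcal L$ consist of all admissible words. Then $A=\overline R$ and $\dim_H A>0$.*

*Proof.* A library word of length $k$ is sent once in every $2^{2k+1}$ blocks. After a library word beginning with $0^Nw$ has been read up to the end of $w$, the state is within $M^{|w|}\kappa^N\operatorname{diam}D$ of $f_w(q)$. Hence, for any library,

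$$0^Nww'\in\mathcal L\ \text{ for arbitrarily large }N\quad\Longrightarrow\quad f_w(q)\in A.\tag{4}$$

If $f_w(q)\in R$, choose $w'$ so that $f_{ww'}(q)$ lies in the interior of $D$ relative to $K$. Then $0^Nww'$ is admissible for large $N$, so $\overline R\subset A$. Conversely, the trajectory from $q$ returns to $D$ after every block and therefore stays in $R$.

Now let $w$ be the word in (H). For large $N'$, and then large $N$, the word $0^Nw0^{N'}$ contracts $D$ into itself. By injectivity it does not fix $q$. Suitable high powers of this word and of the word $0$ therefore have equal length and map $D$ onto disjoint subsets of $D$.

These two contractions have a lower Lipschitz constant $c>0$. They generate a Cantor set of dimension at least $\ln2/\ln(1/c)$, which lies in $\overline R$. ∎

No drive that keeps bringing the trajectory of $q$ back to its basin can produce a larger set. When $D=K$, the set $R$ contains every $f_w(q)$. Then $A$ is exactly the set on which the trajectory of $q$ accumulates almost surely under coin tossing, the semifractal of [11].

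The next result shows that (H) costs no generality.

**Theorem 3.** *For diffeomorphisms $f_0,f_1$ of $\mathbb R^d$ mapping $K$ into itself, the following are equivalent.*

*(i) The skew product $\mathcal F(s,x)=(\text{shift of }s,\ f_{s_0}(x))$ on $\{0,1\}^{\mathbb N}\times K$ has an ergodic invariant probability whose largest response exponent is negative and whose $x$-distribution has no atoms.*

*(ii) For two words $W_0,W_1$ of equal length, the pair $(f_{W_0},f_{W_1})$ satisfies (H).*

Thus, if any random, chaotic or quasiperiodic switching achieves (i), Theorems 1 and 2 apply to the system observed every $|W_0|$ steps.

*Proof.* Assume (ii). Take the two contracting words from the proof of Theorem 2, choose between them by independent coin tosses, and average over the starting phase. This gives (i).

For the converse we use a closing argument of the type in [16]. Choose $N$, and then $\varrho>0$, so that

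$$G(s,x)=\ln\max_{|y-x|\le\varrho}\|Df_{s_0\dots s_{N-1}}(y)\|$$

has negative mean. By Birkhoff's theorem there are $C,c>0$ and a set $E$ of positive measure on which

$$\sum_{i<j}G\circ\mathcal F^{iN}\le C-cj\quad\text{for all }j.$$

Put $\varrho'=\varrho e^{-C}$. Induction on $j$ shows that, for $(s,x)\in E$, the derivative of $f_{s_0\dots s_{jN-1}}$ is bounded by $e^{C-cj}$ on the $\varrho'$-ball about $x$.

Shrink $E$, keeping its measure positive, so that its $x$-coordinates lie within $\varrho'/4$ of some $x_*\in K$. Let $Q$ be the closed ball of radius $\varrho'/2$ about $x_*$. If a point of $E$ returns to $E$ at a time $jN$ with $e^{C-cj}\le1/4$, the corresponding word contracts $Q$ into itself. Its fixed point lies in $K$, within $e^{C-cj}\varrho'$ of $x_{jN}$.

By Poincaré recurrence, these fixed points accumulate at $x$ for almost every $(s,x)\in E$. Since there are no atoms, two return words have different fixed points. Powers of them having equal length give (ii). ∎

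In the rigorous literature, strangeness usually means that the state is not a continuous function of the drive [2,3]. We call the response *discontinuous* if there is $\delta>0$ such that, for every $N$, there are arbitrarily late times $t,t'$ with

$$s_{t+i}=s_{t'+i}\quad(|i|\le N),\qquad |x_t-x_{t'}|\ge\delta .$$

**Lemma.** *Let $u$ be a word. Suppose that, for every $J$, the point $y$ is a limit point of states at times when the drive begins the word $u^J$. If $f_u^j(y)$ does not converge as $j\to\infty$, the response is discontinuous.*

*Proof.* There is $\delta>0$ such that, for each $N$, some $j,j'\ge N$ satisfy $|f_u^j(y)-f_u^{j'}(y)|>2\delta$. Take $J>\max(j,j')+N$ and an occurrence of $u^J$ that starts sufficiently near $y$. Compare the states after $j$ and $j'$ repetitions of $u$. ∎

### A. Hénon map

After rescaling the second variable, the pair studied in [8] is

$$f_i(x,y)=(1-a_ix^2+0.3y,\ x),\qquad a_0=0.14,\quad a_1=1.2 .\tag{5}$$

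**Corollary 1.** *Drive (5) with the blocks $000\,c_1\dots c_k$. For all initial conditions in $[-1.2,1.2]^2$, the conclusions of Theorems 1 and 2 hold with $\Lambda<-0.02$. The response is discontinuous, and $0<\dim_HA\le7/4$.*

*Proof. Trapping region.* Define $K$ by the four conditions

$$\begin{gathered}-1.45\le x,y\le1.38,\qquad x\le1.414-0.14y^2,\\ 0.3y-0.14x^2\le0.38,\qquad x\ge-1.2\ \text{ or }\ y\ge1.2 .\end{gathered}$$

This set contains $[-1.2,1.2]^2$. Let $(x',x)$ be the image of $(x,y)\in K$ under either map. The third condition gives $x'\le1.38$, and $y\le1.38$ gives $x'\le1.414-0.14x^2$. For the lower bound there are three cases.

- If $|x|\le1.2$, then $x'\ge1-1.728-0.435>-1.2$.
- If $x<-1.2$, then $y\ge1.2$ and $x'\ge1-2.523+0.36>-1.2$.
- If $x>1.2$, then $x^2\le1.38(1.414-0.14y^2)$. Hence $x'\ge-1.3416+0.2318y^2+0.3y>-1.45$.

The image thus satisfies the first, second and fourth conditions. The third, $0.3x-0.14x'^2\le0.38$, is immediate for $x\le1.26$. For $1.26<x\le1.33$ the second condition gives $|y|<1.05$, so $|x'|\ge0.43$ for both maps. For $x>1.33$ it gives $|y|<0.775$, so $|x'|\ge0.5$. In both ranges the inequality follows.

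*Stability.* In the norm $\max(|x|,0.8|y|)$, the Lipschitz constant of $f_i$ on $K$ is at most $\max(2.9a_i+0.375,\ 0.8)$. We can take $D=K$, $\kappa=0.8$ and $M=4$. With $L=3$,

$$\Lambda=\tfrac18(7\ln0.8+\ln4)<-0.02 .$$

Both coordinates of $q$ lie in $[1.159,1.160]$ and $f_1(q)\ne q$, so (H) holds.

*Discontinuity.* Apply the periodic word $u=110$ to $q$, and let $x_t$ be the first coordinate. We claim the following bounds.

| $t \bmod 6$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| lower | 1.1 | −0.7 | 0.742 | 0.685 | 0.61 | 0.378 |
| upper | 1.229 | −0.221 | 1.3101 | 0.714 | 0.83 | 0.768 |

They hold at $t=0$ and $t=1$, since $x_1\in[-0.268,-0.263]$. Each column except column 3 follows from the two cyclically preceding columns by substituting endpoints into (5). For column 3 write $x_t=1-\psi$, where

$$\psi=0.14(c-1.2\eta^2)^2+0.3\eta,$$

with $\eta=-x_{t-2}\in[0.221,0.7]$ and $c=1+0.3x_{t-3}\in[1.33,1.3687]$.

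The function $\psi$ increases with $c$. Its derivative in $\eta$ is convex, positive at $0.221$ and negative at $0.7$, so $\psi$ first rises and then falls. For $c=1.33$ both endpoint values exceed $0.287$. For $c=1.3687$ the derivative changes sign in $(0.370,0.372)$, so

$$\psi<0.14(1.2045)^2+0.1116<0.315 .$$

This proves the claim. Columns 0 and 3 show that $f_u^j(q)$ does not converge, and the Lemma applies with $y=q$.

*Dimension.* We use the covering method of [17]. In the Euclidean norm, $\|Df_0\|\le1.13$ and $\|Df_1\|\le3.64$ on $K$. Both determinants have modulus $0.3$. Let $\sigma_1\ge\sigma_2$ be the singular values of $Df_w$. Then

$$\sum_{|w|=n}\sup_K\sigma_1\sigma_2^{3/4}\le\big[0.3^{3/4}(1.13^{1/4}+3.64^{1/4})\big]^n<0.98^n .$$

A subset of $A$ of small diameter $r$ is mapped by $f_w$ into a rectangle with sides $4\sigma_1r$ and $4\sigma_2r$. This rectangle is covered by at most $2\sigma_1/\sigma_2$ sets of diameter $6\sigma_2r$, where $\sigma_2\le0.3^{n/2}$.

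Since $A=\overline R$, we have $A\subset\bigcup_{|w|=n}f_w(A)$. For a fixed large $n$, every sufficiently fine cover of $A$ thus yields another in which both the mesh and $\sum r^{7/4}$ are at least halved. Iterating gives $\dim_HA\le7/4$. ∎

### B. Lorenz system

Consider

$$\dot x=10(y-x),\qquad\dot y=\rho x-y-xz,\qquad\dot z=xy-\tfrac83z .\tag{6}$$

Let $f_0$ and $f_1$ be the time-$\tau$ maps for $\rho=7$ and $\rho=\rho_1\in[28,30]$. This covers both parameter choices in [8]. At $\rho=7$ the equilibria are the saddle $O$ at the origin and the sinks $C^\pm=(\pm4,\pm4,6)$. Take $q=C^+$.

**Corollary 2.** *Condition (H) holds for every $\tau>0$, so Theorems 1 and 2 apply. The attractor is the closure of the set of all points $f_w(q)$.*

We use Parker's computer-assisted theorem [18]. For $0\le\rho\le12$ every trajectory of (6) converges to an equilibrium. At $\rho=7$ his proof supplies a polynomial whose derivative along the flow is at least a positive multiple of $(y-x)^2$. This excludes orbits homoclinic to $O$, so both unstable separatrices of $O$ end at sinks.

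*Proof.* For $V=10x^2+y^2+(z-117.5)^2$ we have

$$\tfrac12\dot V=-100x^2+(\rho-17.5)xy-y^2-\tfrac83z(z-117.5).$$

The quadratic part is negative definite for both values of $\rho$. A large sublevel set of $V$ therefore serves as $K$.

*Leaving the sink.* We show that $f_1(q)\ne C^\pm$. Otherwise, by the symmetry $(x,y)\to(-x,-y)$, the point $q$ would be periodic for the $\rho_1$ flow. The variable $\omega=z-x^2/20$ obeys $\dot\omega=-\frac83\omega+\frac{13}{15}x^2$, so $\omega\ge0$ on a periodic orbit. In reversed time,

$$x''=11x'+10(\rho_1-1-z)x,\qquad \omega'=\tfrac83(\omega-5.2)-\tfrac{13}{15}(x^2-16),$$

with initial values $x=4$, $x'=0$ and $\omega=5.2$.

While $4\le x\le20$ we have $\omega\le5.2$. Hence $0\le z\le25.2$ and $18\le10(\rho_1-1-z)\le290$, so $x$ increases until it reaches $20$. The ratio $x'/x$ cannot cross $24$, because $11\cdot24+290<24^2$. When $x=20$,

$$\omega\le5.2-\frac{13}{15}\int_4^{20}\frac{x^2-16}{24x}\,dx=5.2-\frac{13}{360}(192-16\ln5)<0,$$

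which is a contradiction.

*Avoiding the saddle.* The $z$-axis is invariant in both time directions for both flows, so no point $f_w(q)$ lies on it. Let $P$ be a point off this axis with $f_0^n(P)\to O$. Put

$$N_\rho=\begin{pmatrix}-10&10\\ \rho&-1\end{pmatrix}.$$

The local stable manifold of $O$ at $\rho=7$ is smooth and contains the $z$-axis. On this manifold, the direction of $(x,y)$ therefore tends at $O$ to the stable eigendirection $e$ of $N_7$.

Under the $\rho_1$ flow, $(x,y)$ obeys a linear equation with matrix $N_{\rho_1-z(t)}$. The direction of $(x,y)$ at $f_1f_0^n(P)$ thus tends to that of $\exp(\tau N_{\rho_1})e$. This differs from $e$, since $N_{\rho_1}$ has distinct real eigenvalues and shares no eigenvector with $N_7$.

The points $f_1f_0^n(P)$ consequently tend to $O$ while lying off its local stable manifold. For large $n$ their $\rho=7$ trajectories follow an unstable separatrix into the basin of a sink.

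*Returning to $q$.* We now have a word $w$ such that $f_w(q)$ lies in the basin of a sink and is not itself a sink. If the sink is $C^+$, (H) holds. If it is $C^-$, symmetry puts $f_w(C^-)$ in the basin of $C^+$. The distinct points $f_{w0^nw}(q)$ then lie in that basin for large $n$, and (H) holds again. The same steering shows that every $f_w(q)$ belongs to $R$. ∎

Here synchronization is asserted only for initial conditions in $D$. It cannot be global, because the mirror image of a trajectory is also a trajectory.

## III. Modulation of polynomial complexity

With the full library, the drive contains every word. Its topological entropy is then positive, although its Kolmogorov–Sinai entropy is zero. We now remove this remaining complexity.

The familiar aperiodic sequences cannot achieve this. Suppose that a drive generates a uniquely ergodic subshift of zero topological entropy, as the Fibonacci and Thue–Morse sequences do. Suppose also that the Lipschitz constant $\ell_t$ of $f_{s_0\dots s_{t-1}}$ on $K$ decays exponentially for almost every sequence of the subshift.

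For a continuous subadditive sequence over a uniquely ergodic system, the almost sure growth rate is a uniform asymptotic upper bound [19]. Applied to $\max(\ln\ell_t,-t)$, this gives an $N$ such that every word of length $N$ in the drive contracts $K$ by a factor of at least two. The limit set is then covered by $e^{o(j)}$ sets of diameter $2^{-j}\operatorname{diam}K$. Its box dimension is zero.

The counter escapes this obstruction through its arbitrarily long bursts. Let $D=K$, and let the library $\mathcal S$ consist of the words

$$0^N\,1^b\;0^{a+i_1}1^b\cdots0^{a+i_m}1^b\;1^J,\tag{7}$$

where $a,b\ge1$, $N,J,m\ge0$, $i_j\in\{0,1\}$ and $2^m\le b$. This library does not depend on the system.

**Theorem 4.** *With the library $\mathcal S$, the following hold in addition to Theorem 1.*

*(a) The number of different words of length $n$ in the drive is bounded by a polynomial in $n$.*

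*(b) In any dimension, $A$ contains the closure of the $f_1$-orbit of $q$. In particular, it contains any chaotic attractor of $f_1$ on all of which that orbit accumulates.*

*(c) Among pairs of $C^2$ circle maps with $|f_0'|<1<|f_1'|$, there is an open dense set for which $\dim_HA>0$ and the response is discontinuous.*

*Proof.* (a) First count the subwords of (7) of length at most $n$. Those with at most three runs of equal letters number $O(n^3)$. A subword with more runs contains a complete interior run of each letter, so $a,b\le n$ and $2^m\le n$. It is determined by $a$, $b$, the string $i_1\dots i_m$, and the indices and lengths of its first and last runs. The total is polynomial in $n$.

Choose $\ell$ with $n\le2^\ell<2n$. A window of length $n$ in the drive meets at most $n$ consecutive blocks, of which at most one has $k\ge\ell$. The other blocks are determined by the first counter value modulo $4^\ell$. The window is therefore determined by this residue, by its starting offset if the first block has $k<\ell$, and by the visible part of the exceptional block. That part is a subword of a word of the form (7).

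(b) Apply (4) to the words $0^N1^b$.

(c) The idea is that expansion by $1^b$ can offset contraction by $0^a$. The widely spaced bits $i_j$ then act as consecutive digits of a Cantor set. The rescaling resembles that used near homoclinic bifurcations.

*The open dense set.* Suppose $\gamma=f_0'(q)\ne0$. Choose an interval centred at $q$ on which $f_0'\neq0$, and an $N$ such that $f_0^N$ maps the circle into its interior. Put

$$E=\{x:\ f_0^N(x)=q\ \text{ or }\ (f_0^N)'(x)=0\}.$$

We require that $\gamma\ne0$ and that no forward orbit of $f_1$ lies entirely in $E$.

By compactness, every orbit then reaches, in bounded time, a point at which $|f_0^N-q|$ and $|(f_0^N)'|$ both exceed a fixed positive constant. The requirement is therefore open. For density, approximate $f_0$ by a trigonometric polynomial with $\gamma\ne0$, which makes $E$ finite. Then add a small constant to $f_1$ so that $f_1(E)\cap E=\emptyset$.

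*Rescaling the contraction.* The Koenigs limit

$$h(x)=\lim_{a\to\infty}\gamma^{-a}\big(f_0^a(x)-q\big)$$

exists in $C^1$, because successive terms, and their derivatives, differ by factors $1+O(\kappa^a)$. Neither $h$ nor $h'$ vanishes outside $E$. The limit set of the $f_1$-orbit of $q$ is invariant, so it contains a point $y_*\notin E$. Let $b\to\infty$ along a sequence with $f_1^b(q)\to y_*$.

*Rescaling the expansion.* Put $\Delta_b=(f_1^b)'(q)$ and, using lifts to the line,

$$H_b(\xi)=f_1^b(q+\xi/\Delta_b)-f_1^b(q).$$

Along any orbit $x_j$ of $f_1$,

$$\frac{(f_1^b)''}{((f_1^b)')^2}(x_0)=\sum_{j<b}\frac{f_1''(x_j)}{f_1'(x_j)\,(f_1^{b-j})'(x_j)} .$$

Expansion bounds this sum by a constant $C>0$. Thus $|(1/H_b')'|\le C$ and $H_b'(0)=1$, which gives $2/3\le H_b'\le2$ for $|\xi|\le1/(2C)$. On that interval a subsequence converges in $C^1$ to a function $H$ with the same bounds and $H(0)=0$.

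Passing to a further subsequence, choose $a=a(b)\to\infty$ so that $\gamma^a\Delta_b\to\eta\ne0$. We may make $|\eta|$ as small as we wish. Then, uniformly in $x$,

$$f_1^b\circ f_0^{a+i}(x)\longrightarrow G_i(x)=y_*+H\big(\eta\gamma^ih(x)\big),\qquad i=0,1 .$$

*The Cantor set.* Choose a closed interval $I$ centred at $y_*$ on which $h'\ne0$ and for which $h(I)\cap\gamma h(I)=\emptyset$. For small $|\eta|$, the maps $G_0,G_1$ are bi-Lipschitz contractions of $I$ into itself with disjoint images. They generate a Cantor set $\Gamma$ of positive dimension.

Each point $G_{i_m}\circ\dots\circ G_{i_1}(y_*)$ is a limit of points $f_w(q)$ with $w=1^b0^{a+i_1}1^b\cdots0^{a+i_m}1^b$ and $b\ge2^m$. By (4), $\Gamma\subset A$.

The suffix in (7) shows that every $y\in\Gamma$ is a limit point of states followed by $1^J$, for every $J$. An orbit of an expanding map converges only if it lands on a fixed point, and only countably many orbits do so. The Lemma therefore applies, with $u=1$, to some $y\in\Gamma$. ∎

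## IV. Characterization of the attractors

We now prove Theorem 1. Let the counter take values $\theta$ in the 2-adic integers, the space of infinite binary digit strings, with independent fair digits. The map $\theta\mapsto\theta+1$ is ergodic and has zero entropy.

Formula (2) defines $B(\theta)$ for $\theta\ne0$, and this block depends only on the first $2k(\theta)+1$ digits. The probability that $k=j$ is $2^{-j-1}$. The block length $r=L+k$ thus has mean $L+1$.

We need one averaging fact. Let $G$ be measurable on a set of full measure that contains the positive integers. If $G$ is continuous at almost every point and $|G|\le C(1+k)$, then

$$\frac1N\sum_{n=1}^NG(n)\longrightarrow\int G .\tag{8}$$

For the bounded function $G\,\mathbf 1_{k<\ell}$ this follows from equidistribution of the integers modulo every power of two. At most $N2^{-j}$ of the integers $1,\dots,N$ have $k=j$. The remainder is therefore at most $C\sum_{j\ge\ell}(1+j)2^{-j}$, uniformly in $N$, which proves (8).

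*Stability.* Let $e(\theta)=k(\theta)$. When $D=K$, let $e(\theta)$ instead be the number of ones among $c_1,\dots,c_k$. In either case $e$ has mean $p(L+1)$.

The block $B(\theta)$ maps $D$ into $D$, with Lipschitz constant and derivative bounded by $\exp g(\theta)$, where

$$g=(r-e)\ln\kappa+e\ln M,\qquad\int g=(L+1)\Lambda .$$

By (8), the first $N$ blocks take time $(L+1)N+o(N)$, and the sum of $g$ over them is $(L+1)\Lambda N+o(N)$. An unfinished block adds only $O(\log N)$ to either quantity. This proves (a).

*Invariant graph and entropy.* Let $\Theta$ be the set of noninteger $\theta$ for which $N^{-1}\sum_{i=1}^Ng(\theta-i)\to\int g$. It is invariant and has full measure. For $\theta\in\Theta$ the nested compact sets

$$D_N(\theta)=f_{B(\theta-N)\cdots B(\theta-1)}(D)$$

shrink exponentially to a point $\phi(\theta)$, and $\phi(\theta+1)=f_{B(\theta)}(\phi(\theta))$.

For a positive integer $n$, let $\phi(n)$ be the actual state at the start of block $n$. Any $\theta'\in\Theta\cup\mathbb N$ close enough to $\theta\in\Theta$ has the same $N$ preceding blocks, so $\phi(\theta')\in D_N(\theta)$. Hence $\phi$ is continuous at each point of $\Theta$.

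The full state of the drive is a pair $(\theta,i)$ with $0\le i<r(\theta)$. Let $T$ increase $i$ by one, and pass to $(\theta+1,0)$ at the end of a block. The normalized product of the digit measure and counting measure is invariant and ergodic for $T$.

Let $X(\theta,i)$ be the image of $\phi(\theta)$ under the first $i$ letters of $B(\theta)$. Together with the current letter, $X$ defines a stationary solution of (1). The sum of an observable over one block satisfies the hypotheses of (8). The time averages in (b) therefore converge to those of this stationary solution.

Abramov's formula [20] says that the entropy of a first-return map is the entropy of the system multiplied by the mean return time. The first-return map of $T$ to $\{i=0\}$ is $\theta\mapsto\theta+1$. So $T$ has zero entropy, as does the process, which is a factor of $T$.

*Spectrum.* Exactly one of $\theta,\dots,\theta+2^\ell-1$ is divisible by $2^\ell$. Write its number of trailing zeros as $\ell+J_\ell$. The variable $J_\ell$ is independent of the first $\ell$ digits of $\theta$, and equals $j$ with probability $2^{-j-1}$.

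The other values have $2^\ell-1-\ell$ trailing zeros in total. The $2^\ell$ blocks therefore have total length $t_\ell+J_\ell$, where $t_\ell=(L+1)2^\ell-1$. On the set $\{k(\theta)<\ell\}$, whose measure tends to one,

$$T^{t_\ell}(\theta,i)=T^{-J_\ell}(\theta+2^\ell,i).$$

Translation by $2^\ell$ tends strongly to the identity in $L^2$. The indicator of $\{J_\ell=j\}$ tends weakly to $2^{-j-1}$. For the unitary operator $UF=F\circ T$ we obtain the weak limit

$$U^{t_\ell}\longrightarrow\sum_{j\ge0}2^{-j-1}U^{-j}=(2-U^{-1})^{-1}.\tag{9}$$

If $\zeta$ is an eigenvalue of $U$, then (9) gives $|2-\zeta^{-1}|=1$, so $\zeta=1$. By ergodicity the only eigenfunctions are constants.

On the absolutely continuous subspace, $U^{t_\ell}\to0$ weakly by the Riemann–Lebesgue lemma. The limit in (9) is invertible, so this subspace is trivial. This completes (b).

*Support and dimension.* Convergence of time averages gives $\operatorname{supp}\mu\subset A$. Conversely, fix $t$. All $\theta$ near $1$ produce the same first $t$ bits as the actual drive. For almost every such $\theta$, the point $f_{s_0\dots s_{t-1}}(\phi(\theta))$ lies in $\operatorname{supp}\mu$. By (a), the distance from $x_t$ to $\operatorname{supp}\mu$ tends to zero.

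By the Borel–Cantelli lemma, almost every $\theta$ satisfies $k(\theta-j)\le2\log_2j$ for all large $j$. For large $N$, the blocks $B(\theta-N),\dots,B(\theta)$ are then fixed by at most $4\log_2N+1$ digits.

The states $(\theta',i)$ that share those digits have measure at least $N^{-4}/(2L+2)$. On them, $X$ varies by at most $M^i\operatorname{diam}D_N(\theta)$. Taking $N$ proportional to $|\ln\varepsilon|$ gives, for $\mu$-almost every $x$ and small $\varepsilon$,

$$\mu\{y:|y-x|\le\varepsilon\}\ge c\,|\ln\varepsilon|^{-4}.$$

This proves (c). ∎

When $D=K$, the function $X$ depends only on past bits, so it is an invariant graph over the shift. The support argument above also applies to the state together with any finite window of bits. A discontinuous response therefore means that this graph is not almost everywhere equal to a continuous one. Corollary 1 and Theorem 4(c) thus give SNAs in the sense of [3], with the shift in place of a rotation.

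## V. Realization

The drive of Corollary 1 needs a counter and a pointer to the digit being read. Running it for time $t$ takes $\log_2t+O(\log\log t)$ bits of memory. This is optimal to leading order, since an autonomous device with $m$ bits repeats its state within $2^m$ steps.

A counter of fixed width eventually wraps around, as any finite device must. Counters of increasing width, however, produce longer and longer initial segments of one sequence, and the theorems describe that sequence exactly.

The library $\mathcal S$ can also be used with $O(\log t)$ memory. For the Lorenz system the full admissible library depends on the flow. The concatenations of the two contracting words in Theorem 2 form a simpler library, which by (4) already gives positive dimension.

The drive can also be written as an interval map. Read the digits of $\theta$ as a binary fraction and lay the levels $i=0,1,2,\dots$ end to end. Then $T$ translates countably many subintervals and has slope one. Drive and response form an autonomous system whose Lyapunov exponents are zero in the drive direction and at most $\Lambda$ in all others.

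## VI. Discussion

The attractors of [8] were either aperiodic over a limited time or sustained by a chaotic source, and their measured spectra were close to that of noise. For the same pairs of maps, the counter gives exact aperiodicity, positive Hausdorff dimension and zero Kolmogorov–Sinai entropy. It also gives two features associated with quasiperiodic SNAs: a singular continuous spectrum [21], and a gap between the dimension of the attractor and that of its natural measure [22].

The results have several limits. The interval map of Sec. V is not smooth, so robust SNAs in smooth autonomous systems are not obtained here. The invariant graph is continuous at almost every drive state, as for the bony attractors of [10] and unlike the graphs of [2]. Theorem 4(c) is one-dimensional, and we have not shown that the library $\mathcal S$ gives positive dimension for (5). Discontinuity of the Lorenz response and the effect of noise are also left open.
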